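\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title[Compactness of commutators beyond $A_p$]{Compactness of commutators of Riesz transforms in the two weight setting beyond $A_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the compactness of commutators of Riesz transforms from $L^p(\sigma)$ to $L^q(\lambda)$ without the $A_p$ hypotheses of the Bloom setting. For $p=q$ we assume only that $\lambda$ and $\sigma^{1-p'}$ are in $A_\infty$. The space $VMO_\nu$ must then be replaced by a space defined through a Sawyer type condition on the oscillation of the symbol. For $p\neq q$ the weights are arbitrary. If $p<q$, boundedness and compactness are characterized by an oscillation condition with tails. If $q<p$, every bounded commutator is compact. An example shows that the form of the result for $p=q$ cannot be simplified.
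\end{abstract}

\maketitle

\section{Introduction}

A weight is a measurable function on $\R^d$ which is positive and finite almost everywhere. We study the commutator $[b,T]f=bTf-T(bf)$ as a map from $L^p(\sigma)$ to $L^q(\lambda)$, where $1<p,q<\infty$ and $\|f\|_{L^p(\sigma)}^p=\int|f|^p\sigma$. Put $\sigma'=\sigma^{1-p'}$ and $\lambda'=\lambda^{1-q'}$. Throughout, $\lambda$, $\sigma'$ and $b$ are locally integrable, and $b$ is real valued. Since the Riesz transforms $R_1,\dots,R_d$ are real operators, a complex symbol can be split into its real and imaginary parts.

Let $p=q$, $\sigma,\lambda\in A_p$ and $\nu=(\sigma/\lambda)^{1/p}$. Bloom \cite{B}, and Holmes, Lacey and Wick \cite{HLW} for $d\ge2$, showed that the weighted space $BMO_\nu$ describes the bounded commutators of Riesz transforms. Lacey and Li \cite{LL} proved that $[b,R_j]$ is compact exactly when $b\in VMO_\nu$. The case $p<q$ is due to Hyt\"onen, Oikari and Sinko \cite{HOS}. For $q<p$, boundedness was characterized by H\"anninen, Lorist and Sinko \cite{HLS}, and H\"anninen and Oikari \cite{HO} recently showed that it implies compactness. There are also versions for rough kernels \cite{LS} and for matrix weights \cite{LLSW}.

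All of these results assume at least that $\sigma\in A_p$ and $\lambda\in A_q$. Outside these classes there are necessary conditions and sufficient conditions for boundedness, with a gap between them; see Isralowitz, Pott and Treil \cite{IPT} and Lerner, Ombrosi and Rivera-R\'ios \cite{LOR21}. Wu \cite{W} has related two-sided bounds for mixed commutators. Our aim is to give characterizations outside these classes.

For a cube $Q$, with side length $\ell(Q)$ and center $x_Q$, set
\[
W(Q)=\inf_{c\in\R}\int_Q|b-c|^{p'}\sigma',\qquad W^*(Q)=\inf_{c\in\R}\int_Q|b-c|^{q}\lambda .
\]
Let $k_j(x,y)=|b(x)-b(y)|\,|x_j-y_j|\,|x-y|^{-d-1}$, and define
\begin{align*}
\cE_j(Q)={}&\Big(\int_{(3Q)^c}\Big(\int_Qk_j(x,y)^{p'}\sigma'(y)\,dy\Big)^{q/p'}\lambda(x)\,dx\Big)^{1/q}\\
&+\Big(\int_{(3Q)^c}\Big(\int_Qk_j(x,y)^{q}\lambda(x)\,dx\Big)^{p'/q}\sigma'(y)\,dy\Big)^{1/p'},
\end{align*}
and $\cE=\sum_j\cE_j$. When $p=q$ we also set
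\[
\tau(Q)=\Big(\frac1{W(Q)}\int_Q\Big[\sup_{P\ni x}\frac{W(P)}{|P|}\Big]^p\lambda\,dx\Big)^{1/p}
+\Big(\frac1{W^*(Q)}\int_Q\Big[\sup_{P\ni x}\frac{W^*(P)}{|P|}\Big]^{p'}\sigma'\,dx\Big)^{1/p'} .
\]
Here $P$ runs over the dyadic subcubes of $Q$, $0/0=0$, and $\tau(Q)=\infty$ if $W(Q)+W^*(Q)=\infty$. This is Sawyer's testing condition for the maximal function \cite{S}, with the mass of a weight replaced by the oscillation of $b$.

\begin{definition}
We write $b\in VMO(\sigma,\lambda)$ if $\sup_Q\tau(Q)<\infty$ and
\begin{align*}
&{\rm (i)}\ \lim_{\rho\to0}\ \sup_{\ell(Q)\le\rho}\tau(Q)=0,\qquad
{\rm (ii)}\ \lim_{\rho\to\infty}\cE([-\rho,\rho]^d)=0,\\
&{\rm (iii)}\ \lim_{\rho\to\infty}\ \sup_{\dist(Q,0)\ge\rho(1+\ell(Q))}\tau(Q)=0 .
\end{align*}
\end{definition}

\begin{theorem}\label{t:main}
Suppose $1<p=q<\infty$ and $\lambda,\sigma'\in A_\infty$. Then
\[
\sum_{j=1}^d\|[b,R_j]\|_{L^p(\sigma)\to L^p(\lambda)}\simeq\sup_Q\tau(Q),
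\]
and $[b,R_1],\dots,[b,R_d]$ are all compact if and only if $b\in VMO(\sigma,\lambda)$.
\end{theorem}

The hypothesis holds if $\sigma,\lambda\in A_p$, and comparison with \cite{LL} then gives $VMO(\sigma,\lambda)=VMO_\nu$. It also holds, for instance, for every pair of power weights with $\lambda$ and $\sigma'$ locally integrable. The sufficiency is not special to the Riesz transforms.

\begin{theorem}\label{t:suff}
Under the hypotheses of Theorem \ref{t:main}, every Calder\'on--Zygmund operator $T$ satisfies $\|[b,T]\|\lesssim\sup_Q\tau(Q)$, and $[b,T]$ is compact if $b\in VMO(\sigma,\lambda)$.
\end{theorem}

For the proof, we reduce a sparse bound to a Hardy inequality on a tree of cubes. The necessity follows from a local estimate. Let $N(Q)=\sum_j\|\one_Q[b,R_j]\one_Q\|_{L^p(\sigma)\to L^q(\lambda)}$.

\begin{theorem}\label{t:nece}
Under the hypotheses of Theorem \ref{t:main}, suppose that all $[b,R_j]$ are bounded. There is $\Gamma=\Gamma(d)>1$ such that $\tau(Q)\lesssim\sum_{i\ge1}2^{-i}N(\Gamma^iQ)$ for every cube $Q$.
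\end{theorem}

This is the main step. The usual lower bounds test one pair of cubes at a time, whereas $\tau$ adds up contributions from many scales. We use test functions on which the commutator acts, up to a small error, as the Riesz transform of a \emph{positive} atomic measure. A reverse weak type inequality then excludes cancellation between the scales.

Off the diagonal we need no hypothesis on the weights, and one Riesz transform suffices.

\begin{theorem}\label{t:p<q}
Suppose $1<p<q<\infty$, the weights are arbitrary, and $1\le j\le d$. Then
\[
\|[b,R_j]\|_{L^p(\sigma)\to L^q(\lambda)}\simeq\sup_Q\cE_j(Q),
\]
and $[b,R_j]$ is compact if and only if this supremum is finite and $\cE_j(Q)\to0$ as $\ell(Q)+\ell(Q)^{-1}+|x_Q|\to\infty$. With $\cE$ in place of $\cE_j$, these conditions are sufficient for every Calder\'on--Zygmund operator.
\end{theorem}

\begin{theorem}\label{t:q<p}
Suppose $1<q<p<\infty$ and $1/r=1/q-1/p$.
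\begin{itemize}
\item[(1)] For arbitrary weights and each $j$, the commutator $[b,R_j]:L^p(\sigma)\to L^q(\lambda)$ is compact if and only if it is bounded.
\item[(2)] If $\lambda,\sigma'\in A_\infty$, then $\sum_j\|[b,R_j]\|^r\simeq\sup_{\cS}\big(\mathcal W(\cS)+\mathcal W^*(\cS)\big)$. The supremum is over finite sparse dyadic families,
\[
\mathcal W(\cS)=\sum_{Q\in\cS}\frac{\lambda(Q)W(Q)^q}{|Q|^q}\Big(\sum_{P\in\cS:\,P\supset Q}\frac{\lambda(P)W(P)^{q-1}}{|P|^q}\Big)^{r/p},
\]
and $\mathcal W^*$ is obtained by replacing $(p,q,\lambda,W)$ with $(q',p',\sigma',W^*)$.
\end{itemize}
\end{theorem}

The last result shows that Theorem \ref{t:main} fails with $VMO_\nu$ in place of $VMO(\sigma,\lambda)$, with $\cE$ in place of $\tau$, or with one Riesz transform in place of all of them.

\begin{theorem}\label{t:ex}
Let $d\ge2$, $p=q=2$, $\sigma=1$ and $\lambda=|x_1|\in A_\infty$. There is $b\in VMO_\nu$ with $\sup_Q\cE(Q)<\infty$ such that $[b,R_2],\dots,[b,R_d]$ are compact and $[b,R_1]$ is unbounded.
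\end{theorem}

\begin{remark}
We do not characterize boundedness for arbitrary weights when $q\le p$. For $p=q$ and arbitrary weights, we only reduce compactness to the vanishing of local norms (Lemma \ref{l:local}). Since $[\one_X,R_j]=\one_XR_j\one_{X^c}-\one_{X^c}R_j\one_X$, the general problem contains the two weight problem for the Riesz transforms with disjointly supported weights. The recent solution of the latter \cite{T1,QT} requires testing of the singular integral itself.
\end{remark}

Section \ref{s:pre} contains definitions and two lemmas valid for all weights. Section \ref{s:main} proves Theorems \ref{t:main}, \ref{t:suff} and \ref{t:nece}. Section \ref{s:off} treats $p\ne q$, and Section \ref{s:ex} gives the example. Implicit constants depend on $d,p,q$, the operator $T$, and the $A_\infty$ constants when these are assumed finite.

\section{Preliminaries}\label{s:pre}

A Calder\'on--Zygmund operator is an $L^2$ bounded operator with a standard H\"older continuous kernel $K$. We call $[b,T]$ bounded if the form $\langle Tf,bg\rangle-\langle T(bf),g\rangle$ is bounded on the pairs $f\in L^p(\sigma)$, $g\in L^{q'}(\lambda')$ with $f,bf,g,bg\in L^2$. Such functions are dense. By the weak $(1,1)$ inequality, the extension equals $bTf-T(bf)$ whenever $f,bf\in L^1$. Norms of $f$ and $g$ without a subscript refer to $L^p(\sigma)$ and $L^{q'}(\lambda')$, and $\langle f\rangle_Q$ is the Lebesgue average. Transposition replaces $(p,q,\sigma',\lambda,W)$ by $(q',p',\lambda,\sigma',W^*)$; this is what we mean by \emph{symmetry}.

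Write $X_n\to\emptyset$ if $\one_{X_n}\to0$ locally in measure. For a compact operator $C$,
\begin{equation}\label{e:cpt}
X_n\to\emptyset\quad\Longrightarrow\quad\|\one_{X_n}C\|+\|C\one_{X_n}\|\to0 .
\end{equation}

\begin{definition}
A family of cubes is \emph{sparse} if its members $Q$ contain pairwise disjoint subsets of measure at least $\gamma|Q|$, where $\gamma=\gamma(d)$ is a fixed small constant. A \emph{tree} is a finite sparse subfamily of some dyadic grid. The children of a cube in a tree are the maximal members strictly contained in it.
\end{definition}

Recall that $A_\infty=\bigcup_{s}A_s$. A weight $w\in A_\infty$ is doubling, and $w(X)\gtrsim w(Q)$ if $X\subset Q$ and $|X|\ge\gamma|Q|$. So every tree satisfies the Carleson embedding
\begin{equation}\label{e:carl}
\sum_{Q\in\cS}\Big(\frac1{w(Q)}\int_Q|\psi|w\Big)^sw(Q)\lesssim\int|\psi|^sw,\qquad 1<s<\infty .
\end{equation}

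We use the convex body domination of Nazarov, Petermichl, Treil and Volberg \cite{NPTV}. It states that, for a compactly supported integrable vector function $F$, there are sparse subfamilies $\cS_i$ of $3^d$ dyadic grids such that almost everywhere $TF(x)\in C\sum_i\sum_{Q\in\cS_i}\one_Q(x)\{\langle\varphi F\rangle_Q:|\varphi|\le1\}$. Taking $F=(f,bf)$ and pairing with $(b(x),-1)$ gives
\begin{equation}\label{e:sparse}
|\langle[b,T]f,g\rangle|\lesssim\sum_{i}\sum_{Q\in\cS_i}\frac1{|Q|}\int_Q\int_Q|b(x)-b(y)|\,|f(y)|\,|g(x)|\,dy\,dx .
\end{equation}

The quantity $\cE$ is a weighted form of the exterior norm of Wu \cite{W}, and the next lemma is close to \cite[Lemma 3.3]{W}. The use of Fourier series goes back to Janson \cite{J}.

\begin{lemma}\label{l:ext}
For all weights and exponents,
\[
\cE_j(Q)\lesssim\|\one_{(3Q)^c}[b,R_j]\one_Q\|+\|\one_Q[b,R_j]\one_{(3Q)^c}\| .
\]
Moreover, $\cE_j(Q)<\infty$ implies $W(Q)+W^*(Q)<\infty$.
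\end{lemma}

\begin{proof}
By symmetry we treat the first term of $\cE_j(Q)$, and we normalize $Q$ to be the unit cube centered at $0$. For $x\notin3Q$, the function $|x-y|^{d+1}/|x|^{d+1}$ is smooth in $y\in2Q$, uniformly in $x$. On $Q$ it therefore equals $\sum_nm_n(x)e^{i\pi n\cdot y}$ with $\sum_n\|m_n\|_\infty\lesssim1$. Put $D_x(y)=(b(x)-b(y))(x_j-y_j)$. It follows that the kernel $|x|^{-d-1}D_x(y)$ on $(3Q)^c\times Q$ has operator norm $\lesssim\|\one_{(3Q)^c}[b,R_j]\one_Q\|$.

Let $G\subset Q$ be a set on which $b,\sigma,\sigma^{-1}$ are bounded. All $\one_GD_x$ lie in a subspace of $L^{p'}(\sigma')$ of dimension at most $4$. An Auerbach basis of this subspace gives at most four unit vectors $f_i\in L^p(\sigma)$, supported in $G$, with $\|\one_GD_x\|_{L^{p'}(\sigma')}\le\sum_i|\int D_xf_i|$ for all $x$. Multiply by $|x|^{-d-1}$, take the $L^q(\lambda)$ norm on $(3Q)^c$, and let $G$ increase to $Q$.

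For the last claim, pick $x\notin3Q$ with $|x_j|\ge2$ at which the inner integral in $\cE_j(Q)$ is finite.
\end{proof}

By H\"older's inequality, each term of $\cE_j(Q)$ bounds the operator norm of any kernel dominated by $k_j$ on the corresponding product set. When the term is finite, that operator is of Hille--Tamarkin type and hence compact. Also $\sum_jk_j\simeq|b(x)-b(y)||x-y|^{-d}$. So if $C=[b,T]$ and $\cE(Q)<\infty$, or if $C=[b,R_j]$ and $\cE_j(Q)<\infty$, then
\begin{equation}\label{e:HT}
\one_{(3Q)^c}C\one_Q\quad\text{and}\quad\one_QC\one_{(3Q)^c}\quad\text{are compact.}
\end{equation}

\begin{lemma}\label{l:local}
Let $p\le q$, let the weights be arbitrary, and let $C$ be bounded and satisfy \eqref{e:HT} for all $Q$. Put $X_\rho=\R^d\setminus[-\rho,\rho]^d$. Then $C$ is compact if and only if
\[
\lim_{\rho\to0}\sup_{\ell(Q)\le\rho}\|\one_QC\one_Q\|=0\qquad\text{and}\qquad\lim_{\rho\to\infty}\|\one_{X_\rho}C\one_{X_\rho}\|=0 .
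\]
\end{lemma}

\begin{proof}
Necessity is \eqref{e:cpt}. Conversely, partition $[-\rho,\rho]^d$ into small congruent cubes $Q$. By \eqref{e:HT}, $C$ differs by a compact operator from
\[
\sum_Q\one_{3Q}C\one_Q+\sum_Q\one_QC\one_{3Q\cap X_\rho}+\one_{X_\rho}C\one_{X_\rho}.
\]
Since $p\le q$ and the cubes $3Q$ have bounded overlap, both sums have norm $\lesssim\sup_Q\|\one_{3Q}C\one_{3Q}\|$. So the essential norm of $C$ is zero.
\end{proof}

\section{Proof of the main result: Theorem \ref{t:main}}\label{s:main}

In this section $1<q\le p<\infty$ and $\lambda,\sigma'\in A_\infty$. We assume that $W$ and $W^*$ are finite. In each application this holds by hypothesis or by Lemma \ref{l:ext}.

\subsection{Hardy inequalities on trees}
The set function $W$ is superadditive. Given a tree $\cS$ and $S\in\cS$, the number $w_S=W(S)-\sum_{S'\text{ child of }S}W(S')$ is therefore nonnegative, and $W(Q)=\sum_{S\subset Q}w_S$. Here and below, sums run over $\cS$. Put $\alpha_Q=\lambda(Q)/|Q|^q$. For a nonnegative sequence $a=(a_Q)$ put
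\[
\Phi_a(S)=\sum_{Q\supset S}a_Q,\qquad\|a\|_*=\Big(\sum_Qa_Q^{q'}\alpha_Q^{1-q'}\Big)^{1/q'} .
\]
Let $H(\cS)$ be the best constant in
\begin{equation}\label{e:hardy}
\Big(\sum_Sw_S\Phi_a(S)^{p'}\Big)^{1/p'}\le H(\cS)\|a\|_* .
\end{equation}
Define $H^*(\cS)$ by symmetry, and let $A(Q_0)$ be the supremum of $H(\cS)+H^*(\cS)$ over trees whose cubes lie in $Q_0$. Inequalities of this type are well understood; see \cite{COV,M}.

\begin{lemma}\label{l:hardy}
If $p=q$, then $H(\cS)^p\simeq\max_QW(Q)^{-1}\sum_{P\subset Q}\alpha_PW(P)^p$. If moreover $\cS$ is a chain, then $H(\cS)\lesssim\max_QW(Q)^{1/p'}(\sum_{P\supset Q}\alpha_P)^{1/p}$. If $q<p$, then $H(\cS)^r\simeq\mathcal W(\cS)$.
\end{lemma}

\begin{proof}
View $w$ as a measure on $\cS$, and let $[\varphi]_Q$ be the $w$-average of $\varphi\ge0$ over $\{S:S\subset Q\}$. The dual form of \eqref{e:hardy} is
\begin{equation}\label{e:dual}
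\sum_Q\alpha_QW(Q)^q[\varphi]_Q^q\le H(\cS)^q\|\varphi\|_{L^p(w)}^q .
\end{equation}
The first claim is thus the Carleson embedding theorem, and the second is Muckenhoupt's criterion for Hardy's inequality \cite{M}.

For the third, let $G(S)=\sum_{Q\supset S}\alpha_QW(Q)^{q-1}$, so that $\int\psi G\,dw=\sum_Q\alpha_QW(Q)^q[\psi]_Q$. Since $[\varphi]_Q^q\le[\varphi^q]_Q$, we get $H(\cS)^q\le\|G\|_{L^{r/q}(w)}$. The converse follows by duality on taking $\varphi=(M_w\psi)^{1/q}$, with $M_w$ the maximal operator of the tree. Finally, summation by parts gives $G(S)^{r/q}\simeq\sum_{Q\supset S}\alpha_QW(Q)^{q-1}G(Q)^{r/p}$, and we integrate this against $w$.
\end{proof}

For $p=q$ it follows that
\begin{equation}\label{e:tau}
H(\cS)+H^*(\cS)\lesssim\max_{Q\in\cS}\tau(Q),\qquad\tau(Q)\lesssim A(Q).
\end{equation}
The first bound uses the disjoint subsets in the definition of sparseness. For the second, take the stopping cubes in $Q$ at which $W(P)/|P|$ more than doubles. They are sparse by superadditivity, and they control the supremum in $\tau(Q)$.

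The next lemma serves in both directions of the proof.

\begin{lemma}\label{l:pyth}
Let $s>0$ and $t=p'/s>1$. Let $z_Q$ be constants with $\int_Q|b-z_Q|^{p'}\sigma'\lesssim W(Q)$. Then
\[
\int\Big(\sum_Qa_Q|b-z_Q|^s\one_Q\Big)^t\sigma'\lesssim\sum_Sw_S\Phi_a(S)^t .
\]
\end{lemma}

\begin{proof}
Norms and averages in this proof are taken with respect to $\sigma'$. If each $F_S$ is supported on $S$ and constant on each child of $S$, then
\begin{equation}\label{e:py}
\Big\|\sum_SF_S\Big\|_e^e\lesssim\sum_S\|F_S\|_e^e,\qquad1<e<\infty .
\end{equation}
Indeed, when $F_S$ is paired with $\psi$, we may replace $\psi$ on each child by its average and then use \eqref{e:carl}.

Let $b_Q$ be the average of $b$ on $Q$. Then $|z_Q-b_Q|^{p'}\sigma'(Q)\lesssim W(Q)$. By \eqref{e:py}, the terms $a_Q|z_Q-b_Q|^s\one_Q$ contribute at most a multiple of $\sum_Qa_Q^tW(Q)\le\sum_Sw_S\Phi_a(S)^t$. So we may take $z_Q=b_Q$.

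Let $\Delta_S$ equal $b_{S'}-b_S$ on each child $S'$ of $S$, equal $b-b_S$ on the rest of $S$, and vanish off $S$. Then $(b-b_Q)\one_Q=\sum_{S\subset Q}\Delta_S$. Applying \eqref{e:carl} to $(b-b_Q)\one_Q$ gives
\begin{equation}\label{e:Delta}
\sum_{S\subset Q}\|\Delta_S\|_{p'}^{p'}\lesssim W(Q)=\sum_{S\subset Q}w_S .
\end{equation}
The sum $\sum_Qa_Q|b-b_Q|^s\one_Q$ is at most $(\sum_S\Phi_a(S)^{1/s}|\Delta_S|)^s$ if $s\ge1$, by Minkowski's inequality. It is at most $\sum_S\Phi_a(S)|\Delta_S|^s$ if $s<1$. In both cases \eqref{e:py} bounds the integral by a multiple of $\sum_S\Phi_a(S)^t\|\Delta_S\|_{p'}^{p'}$. Each level set $\{S:\Phi_a(S)>y\}$ is a disjoint union of families $\{S:S\subset Q\}$, so \eqref{e:Delta} finishes the proof.
\end{proof}

\subsection{The upper bound: proof of Theorem \ref{t:suff}}
Let $m_Q$ be a Lebesgue median of $b$ on $Q$. For each $c$ we have $|b-c|\ge|m_Q-c|$ on half of $Q$. As $\sigma'\in A_\infty$, the choice $z_Q=m_Q$ is allowed in Lemma \ref{l:pyth}, and also in its symmetric version. Put
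\[
\Lambda_\cS(f,g)=\sum_{Q}\Big(\langle|g|\rangle_Q\int_Q|b-m_Q||f|+\langle|f|\rangle_Q\int_Q|b-m_Q||g|\Big).
\]
For $a_Q=\langle|g|\rangle_Q$, the embedding \eqref{e:carl} with $w=\lambda$ and $\psi=g/\lambda$ gives $\|a\|_*\lesssim\|g\|$. H\"older's inequality, Lemma \ref{l:pyth} with $s=1$, and symmetry yield
\begin{equation}\label{e:upper}
\Lambda_\cS(f,g)\lesssim\big(H(\cS)+H^*(\cS)\big)\|f\|\|g\| .
\end{equation}
Together with \eqref{e:sparse}, this gives
\begin{equation}\label{e:upper2}
\|[b,T]\|\lesssim\sup_QA(Q),\qquad\|\one_Q[b,T]\one_Q\|\lesssim A(3Q).
\end{equation}
For the second bound, note that the cubes larger than $Q$ contribute a geometric series dominated by $\Lambda_{\{Q\}}(f,g)$.

We also need the maximal commutator $\mathcal Mg(y)=\sup_{J\ni y}|J|^{-1}\int_J|b(x)-b(y)||g(x)|\,dx$. If $f$ and $g$ are supported in $Q$ and $g$ is bounded, then
\begin{equation}\label{e:max}
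\int|f|\,\mathcal Mg\lesssim A(13Q)\|f\|\|g\| .
\end{equation}
To see this, use the one-third trick to restrict $J$ to the cubes of $3^d$ dyadic grids that lie in $13Q$. In each grid, start from the maximal cubes. Below a stopping cube $S$, stop when the average of $|g|$ or of $|b-m_S||g|$ exceeds four times its value on $S$. The stopping cubes are sparse. If $S$ is the smallest one containing $J$, then the average over $J$ in $\mathcal Mg(y)$ is at most $4|b(y)-m_S|\langle|g|\rangle_S+4\langle|b-m_S||g|\rangle_S$. Now apply \eqref{e:upper}.

\begin{proof}[Proof of Theorem \ref{t:suff}]
The norm bound follows from \eqref{e:tau} and \eqref{e:upper2}. Let $b\in VMO(\sigma,\lambda)$. The $[b,R_j]$ are then bounded, so Lemma \ref{l:ext} gives \eqref{e:HT} for $C=[b,T]$. The first condition of Lemma \ref{l:local} follows from (i), \eqref{e:tau} and \eqref{e:upper2}.

For the second, fix $\kappa\ge1$, let $\rho$ be large, and apply \eqref{e:sparse} to $f,g$ supported in $X_\rho$. By \eqref{e:upper} and \eqref{e:tau}, the cubes with $\dist(Q,0)\ge\kappa(1+\ell(Q))$ contribute at most a multiple of the supremum in (iii), with parameter $\kappa$, times $\|f\|\|g\|$.

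The cubes $I_i=(-2)^i[-\frac13,\frac23]^d$ form a dyadic chain exhausting $\R^d$. Each remaining cube $Q$ that meets $X_\rho$ has $\ell(Q)\ge1$. It therefore lies in some $I_i$ with $2^i\ge\rho$ and $|I_i|\simeq_\kappa|Q|$, and each $I_i$ arises from $O_\kappa(1)$ such cubes. So these terms are controlled by $\Lambda$ for the chain $\{I_i:2^i\ge\rho\}$. With $Q_i=[-2^i,2^i]^d\supset I_i$, the doubling property gives
\[
W(I_i)^{1/p'}\Big(\sum_{l\ge i}\alpha_{I_l}\Big)^{1/p}\lesssim W(Q_i)^{1/p'}\Big(\int_{(3Q_i)^c}\frac{\lambda(x)}{|x|^{dp}}\,dx\Big)^{1/p}\lesssim\cE(Q_i).
\]
By Lemma \ref{l:hardy}, symmetry and \eqref{e:upper}, these terms contribute $\lesssim_\kappa\sup_{2^i\ge\rho}\cE(Q_i)\|f\|\|g\|$. Let $\rho\to\infty$ and use (ii), then let $\kappa\to\infty$ and use (iii).
\end{proof}

\subsection{Two lemmas for the lower bound}
Write $R=(R_1,\dots,R_d)$. The first lemma is a local form of the reverse weak type inequality of Varopoulos \cite{V}.

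\begin{lemma}\label{l:rev}
There are $c,\Gamma_0>0$, depending only on $d$, with the following property. Let $\mu$ be a finite positive combination of point masses, and let $J$ be a cube with $\mu(2^iJ)\le2^{id}\mu(J)$ for all $i\ge0$. Then
\[
\big|\{x\in\Gamma_0J:|R\mu(x)|\ge c\,\mu(J)/|J|\}\big|\ge c|J| .
\]
\end{lemma}

\begin{proof}
Normalize $J$ to be the unit cube centered at $0$, with $\mu(J)=1$. Fix $r_0=d/(d+1)<r_1<1$. Let $F(x,t)$ be the vector formed by the Poisson integral and the $d$ conjugate Poisson integrals of $\mu$. By Stein and Weiss \cite{SW}, $|F|^{r_0}$ is subharmonic in the upper half space, since $r_0\ge(d-1)/d$.

We have $|F(x,t)|\lesssim\int(t+|x-y|)^{-d}d\mu(y)$, and $|F(x,t)|\to|R\mu(x)|$ as $t\to0$ off the atoms. Apply the maximum principle in $\{t>\varepsilon\}$ and let $\varepsilon\to0$. As $r_0<1$, dominated convergence gives
\begin{equation}\label{e:sub}
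1\lesssim|F(0,1)|^{r_0}\lesssim\int\frac{|R\mu(x)|^{r_0}}{(1+|x|)^{d+1}}\,dx .
\end{equation}

Let $e_i=R(\one_{(2^{i+1}J)^c}\mu)(0)$. The growth of $\mu$ gives $|e_{i+1}-e_i|\lesssim1$. Kolmogorov's inequality and the smoothness of the kernel give $\langle|R\mu-e_i|^{r_1}\rangle_{2^iJ}\lesssim1$. If $|R\mu|\ge1$ on half of $J$, we are done. Otherwise $|e_0|\lesssim1$, and so
\[
\langle|R\mu|^{r_1}\rangle_{2^iJ}\lesssim1+i,\qquad i\ge0 .
\]
For large $\Gamma_0$, the part of the integral in \eqref{e:sub} outside $\Gamma_0J$ is therefore negligible. Let $Z=\{x\in\Gamma_0J:|R\mu|\ge c\}$. By H\"older's inequality, $1\lesssim c^{r_0}+C_{\Gamma_0}|Z|^{1-r_0/r_1}$. Take $c$ small.
\end{proof}

The second lemma says that a potential which grows in small steps keeps its low levels far from its high levels.

\begin{lemma}\label{l:sep}
Let $\eta>0$ be small and $L=\eta^{-1/(2d)}$. Let $\cS$ be a tree and $0\le a_Q\le\eta$. Let $\cP$ be a finite family of disjoint cubes with $\sum_{Q\in\cS:\,Q\supset P}a_Q\ge\frac14$ for all $P\in\cP$, and put $\Omega=\bigcup_{P\in\cP}LP$. Then there is $\cG\subset\cS$ such that
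\begin{itemize}
\item[(1)] $\sum_{Q\in\cG}a_Q\one_{3Q}(x_P)\ge\frac1{32}$ for every $P\in\cP$;
\item[(2)] $|\Omega\cap J|\lesssim\eta^{1/2}|J|$ for every $Q\in\cG$ and every cube $J\supset3Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\one_Q\le\psi_Q\le\one_{3Q}$ with Lipschitz constant at most $1/\ell(Q)$, and let
\[
U(x,t)=\sum_{\ell(Q)\ge t}a_Q\psi_Q(x).
\]
At each scale, a point lies in $O(1)$ of the cubes $3Q$. So $U$ is nonincreasing in $t$ with jumps $O(\eta)$, and $|U(x,t)-U(x',t)|\lesssim\eta|x-x'|/t$. Let $\cG$ consist of the $Q\in\cS$ with $U(x,\ell(Q))\le\frac1{16}$ for some $x\in3Q$.

For $P\in\cP$, the function $U(x_P,t)$ vanishes for large $t$ and is at least $\frac14$ for small $t$. So there is $t$ with $\frac1{32}\le U(x_P,t)\le\frac1{16}$. Every cube contributing to this value belongs to $\cG$, which proves (1).

Let $Q\in\cG$ and $J\supset3Q$. Then $U(\cdot,\ell(J))\le\frac1{16}+O(\eta)\le\frac18$ on $J$. Let $X$ be the union of the cubes of $\cP$. On $X\cap J$, the cubes smaller than $J$ must contribute at least $\frac18$ to $\sum_{Q'} a_{Q'}\psi_{Q'}$. Integrating over $J$ and using sparseness, we get
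\[
|X\cap J|\lesssim\eta|J|\qquad\text{for all }J\supset3Q .
\]
Suppose that $LP$ meets $J$. If $L\ell(P)\ge\ell(J)$, then $3LP\supset J$, so $|P|\lesssim\eta L^d|P|=\eta^{1/2}|P|$, which is impossible. Hence $P\subset3J$, and $|\Omega\cap J|\le L^d|X\cap3J|\lesssim\eta^{1/2}|J|$.
\end{proof}

\subsection{The lower bound: proof of Theorem \ref{t:nece}}

\begin{proposition}\label{p:key}
Suppose that $b$, $\lambda$ and $\sigma'$ are bounded. There is $\Gamma=\Gamma(d)$ such that, for all small $\eta>0$ and all cubes $Q_0$,
\[
A(Q_0)\lesssim\eta^{-1}N(\Gamma Q_0)+\eta^{1/(2d)}A(\Gamma Q_0).
\]
The implicit constant does not depend on $\eta$ or on the bounds for $b,\lambda,\sigma'$.
\end{proposition}

\begin{proof}
Let $Q_1$ be a sufficiently large dimensional dilate of $Q_0$, and let $\Gamma Q_0=13Q_1$. Write $C=[b,R]$, $N=N(\Gamma Q_0)$ and $A=A(\Gamma Q_0)$. By symmetry it suffices to bound $H(\cS)$ for a tree $\cS$ in $Q_0$.

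Fix $a\ge0$ and write $\Phi=\Phi_a$. As in Maz'ya's truncation method \cite{Maz}, let $\cP_k$ be the family of maximal cubes of $\cS$ with $\Phi>2^k$. Then
\[
\Sigma:=\sum_Sw_S\Phi(S)^{p'}\simeq\sum_{k\in\mathbb Z}2^{kp'}\sum_{P\in\cP_k}W(P).
\]
We shall prove that $\Sigma\lesssim(\eta^{-1}N+\eta^{1/(2d)}A)\|a\|_*\Sigma^{1/p}$, which gives the proposition.

\smallskip
\emph{Step 1: test functions.} Let $c_Q$ attain the infimum in $W(Q)$, and set
\[
h_Q=\operatorname{sgn}(b-c_Q)|b-c_Q|^{p'-1}\sigma'\one_Q .
\]
Then $\int h_Q=0$ by minimality, and $\int bh_Q=W(Q)$. Lemma \ref{l:pyth} with $s=p'-1$ shows that, for sequences $\xi\ge0$,
\begin{equation}\label{e:test}
\Phi_\xi\lesssim\Phi^{p'-1}\quad\Longrightarrow\quad\Big\|\sum_Q\xi_Q|h_Q|\Big\|_{L^p(\sigma)}\lesssim\Sigma^{1/p}.
\end{equation}
For finitely many $f_i$ supported in $Q_0$, averaging over random signs gives
\begin{equation}\label{e:rand}
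\big\|\one_{Q_1}\sup_i|Cf_i|\big\|_{L^q(\lambda)}\lesssim N\Big\|\sum_i|f_i|\Big\|_{L^p(\sigma)} .
\end{equation}
Finally, choose $\delta>0$ with $\lambda\in A_{q/\delta}$, so that $M_\delta F=(M|F|^\delta)^{1/\delta}$ is bounded on $L^q(\lambda)$. If $0\le\theta_Q\lesssim\inf_QM_\delta F$ for all $Q\in\cS$, then by H\"older's inequality and sparseness
\begin{equation}\label{e:trans}
\sum_Qa_Q\theta_Q|Q|\le\|a\|_*\Big(\sum_Q\theta_Q^q\lambda(Q)\Big)^{1/q}\lesssim\|a\|_*\|F\|_{L^q(\lambda)} .
\end{equation}

\smallskip
\emph{Step 2: large increments.} Let $\mathcal B_k$ be the family of maximal cubes $Q\in\cS$ with $\Phi(Q)>2^{k-1}$ and $a_Q>\eta2^k$. Let $\Sigma_1$ be the part of the sum over $k$ and $P\in\cP_k$ in which $P$ lies in a cube of $\mathcal B_k$. Put $\xi_Q=\sum_{k:\,Q\in\mathcal B_k}2^{k(p'-1)}$. Each $\mathcal B_k$ is a disjoint family, so $\Phi_\xi\lesssim\Phi^{p'-1}$. By superadditivity,
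\[
\Sigma_1\le\sum_k2^{kp'}\sum_{Q\in\mathcal B_k}W(Q)\le\eta^{-1}\sum_Qa_Q\xi_QW(Q).
\]

We use the median method of \cite{LOR19,Hy}. Let $\widetilde Q$ be the translate of $Q$ by $2\ell(Q)$ in the first coordinate, and let $m=m_{\widetilde Q}$. Since $W(Q)=\int(b-m)h_Q$, one of the two functions $f_Q=|h_Q|\one_{\{\pm(b-m)>0\}}$ satisfies $\int|b-m|f_Q\ge W(Q)/2$. The kernel of $R_1$ is $\gtrsim|Q|^{-1}$ on $\widetilde Q\times Q$. Hence $|Cf_Q|\gtrsim W(Q)/|Q|$ on the set $\{x\in\widetilde Q:\pm(b(x)-m)\le0\}$, which has measure at least $|Q|/2$.

Thus \eqref{e:trans} applies with $\theta_Q=\xi_QW(Q)/|Q|$ and $F=\one_{Q_1}\sup_Q\xi_Q|Cf_Q|$. By \eqref{e:rand} and \eqref{e:test},
\[
\Sigma_1\lesssim\eta^{-1}N\|a\|_*\Sigma^{1/p}.
\]

\smallskip
\emph{Step 3: small increments.} Let $\cP_k'$ consist of the remaining cubes of $\cP_k$, and let $\Sigma_2$ be their contribution. Only finitely many $\cP_k'$ are nonempty. The families
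\[
\cS_k=\{Q\in\cS:2^{k-1}<\Phi(Q)\le2^k,\ a_Q\le\eta2^k\}
\]
are pairwise disjoint. Let $P\in\cP_k'$. In the sum $\Phi(P)>2^k$, the cubes with $\Phi\le2^{k-1}$ contribute at most $2^{k-1}$, and $P$ contributes at most $\eta2^k$. All the other cubes belong to $\cS_k$. So Lemma \ref{l:sep} applies to $\cS_k$, $2^{-k}a$ and $\cP_k'$, and gives $\cG_k\subset\cS_k$ and $\Omega_k$. Define
\[
\mu_k=2^{k(p'-1)}\sum_{P\in\cP_k'}W(P)\,\delta_{x_P},\qquad f_k=2^{k(p'-1)}\sum_{P\in\cP_k'}h_P .
\]
By \eqref{e:test}, $\|\sum_k|f_k|\|\lesssim\Sigma^{1/p}$. By part (1) of Lemma \ref{l:sep},
\[
\Sigma_2=\sum_k2^k\mu_k(\R^d)\lesssim\sum_k\sum_{Q\in\cG_k}a_Q\mu_k(3Q).
\]

Fix $Q\in\cG_k$ with $\mu_k(3Q)>0$. Among the cubes $2^i(3Q)$, $i\ge0$, choose $J$ to maximize $\mu_k(J)/|J|$. As $\mu_k$ is supported in $Q_0$, we have $\ell(J)\le4\ell(Q_0)$, so $\Gamma_0J\subset Q_1$. By Lemma \ref{l:rev}, $|R\mu_k|\gtrsim\mu_k(3Q)/|Q|$ on a subset of $\Gamma_0J$ of measure at least $c|J|$. By part (2) of Lemma \ref{l:sep}, a set of measure at least $c|J|/2$ remains after removing $\Omega_k$, if $\eta$ is small. Thus \eqref{e:trans} applies with $\theta_Q=\mu_k(3Q)/|Q|$ for $Q\in\cG_k$, and gives
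\begin{equation}\label{e:S2}
\Sigma_2\lesssim\|a\|_*\|F\|_{L^q(\lambda)},\qquad F=\one_{Q_1}\sup_k\one_{\Omega_k^c}|R\mu_k| .
\end{equation}

\smallskip
\emph{Step 4: comparison with the commutator.} Let $K$ be the kernel of $R$, and let $x\notin LP$. Since $\int(b(x)-b(y))h_P(y)\,dy=-W(P)$,
\[
|Ch_P(x)+W(P)K(x,x_P)|\lesssim\int|b(x)-b(y)|\,|h_P(y)|\frac{\ell(P)}{|x-y|^{d+1}}\,dy .
\]
Here $|x-y|\gtrsim L\ell(P)$. Integrate against a bounded $g\ge0$ supported in $Q_1$, splitting the $x$ integral into dyadic annuli about $y$. By \eqref{e:max},
\[
\sum_k\int_{\Omega_k^c}|Cf_k+R\mu_k|\,g\lesssim L^{-1}\int\sum_k|f_k|\;\mathcal Mg\lesssim L^{-1}A\,\Sigma^{1/p}\|g\| .
\]
By duality and \eqref{e:rand}, $\|F\|_{L^q(\lambda)}\lesssim(N+L^{-1}A)\Sigma^{1/p}$. Insert this in \eqref{e:S2} and add the bound for $\Sigma_1$.
\end{proof}

We next absorb the last term and remove the boundedness assumptions. By \eqref{e:tau}, the following proposition contains Theorem \ref{t:nece}.

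\begin{proposition}\label{p:lower}
If all $[b,R_j]$ are bounded, then $A(Q_0)\lesssim\sum_{i\ge1}2^{-i}N(\Gamma^iQ_0)$.
\end{proposition}

\begin{proof}
Suppose first that $b,\lambda,\sigma'$ are bounded, and let $C'$ denote constants depending on these bounds. The function $\sup_{x\in P\subset Q}W(P)/|P|$, taken over the cubes of a tree, is at most $C'$. By superadditivity it exceeds $y$ on a set of measure at most $W(Q)/y$. Sparseness then gives $\sum_{P\subset Q}\alpha_PW(P)^q\le C'W(Q)$. By the Carleson embedding theorem and H\"older's inequality in \eqref{e:dual}, and by symmetry,
\[
A(Q)\le C'|Q|^{1/q-1/p}\qquad\text{for all }Q.
\]
Fix $\eta$ so that the coefficient of $A(\Gamma Q_0)$ in Proposition \ref{p:key} is at most $\Gamma^{-d}/2$, and iterate. The remainder tends to zero, and the claim follows with a constant independent of $C'$.

In general, replace $b,\lambda,\sigma'$ by $b_n=n\arctan(b/n)$, $\min(\lambda,n)$ and $\min(\sigma',n)$. The new weights are in $A_\infty$ uniformly, since $[\min(w,n)]_{A_s}\lesssim[w]_{A_s}$. Decreasing $\lambda$ and $\sigma'$ does not increase $N(Q)$. Neither does the change of symbol. Indeed, $1/(1+t^2)$ is the Fourier transform of $e^{-|\zeta|}/2$, so Duhamel's formula gives, in the sense of forms,
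\[
[b_n,R]=\int_\R\int_0^1e^{i\zeta tb/n}\,[b,R]\,e^{i\zeta(1-t)b/n}\,dt\,\frac{e^{-|\zeta|}}2\,d\zeta .
\]
The new oscillations satisfy $W_n(Q)\le W(Q)$, as $n\arctan(\cdot/n)$ is $1$-Lipschitz. By Fatou's lemma the minimizing constants are bounded and $\liminf W_n(Q)\ge W(Q)$. So for a fixed tree and a fixed sequence $a$, both sides of \eqref{e:hardy} converge. The same holds for $W^*$, and the estimate passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The norm equivalence follows from Theorems \ref{t:suff} and \ref{t:nece}, and the sufficiency of $b\in VMO(\sigma,\lambda)$ from Theorem \ref{t:suff}. Suppose that all $[b,R_j]$ are compact. Condition (ii) follows from Lemma \ref{l:ext} and \eqref{e:cpt}. If the cubes $Q_n$ tend to the limit in (i) or in (iii), then $\Gamma^iQ_n\to\emptyset$ for each fixed $i$. So $N(\Gamma^iQ_n)\to0$ by \eqref{e:cpt}. Theorem \ref{t:nece} and dominated convergence give $\tau(Q_n)\to0$.
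\end{proof}

\section{The off-diagonal setting: proofs of Theorems \ref{t:p<q} and \ref{t:q<p}}\label{s:off}

\subsection{The case $p<q$}
For a kernel $k\ge0$, let $\|k\|$ be the norm of its integral operator from $L^p(\sigma)$ to $L^q(\lambda)$. We use the lemma of Christ and Kiselev \cite{CK} in the following form.

\begin{lemma}\label{l:CK}
Let $p<q$, and let $\beta:\R^d\to\R$ be measurable with level sets of measure zero. Then
$\|k\one_{\{\beta(x)>\beta(y)\}}\|\lesssim\sup_t\|k\one_{\{\beta(x)>t>\beta(y)\}}\|$.
\end{lemma}

\begin{proof}
Let $B$ be the supremum, and let $f,g\ge0$ have norm one. The function $\pi(t)=\frac12\int_{\{\beta<t\}}(f^p\sigma+g^{q'}\lambda')$ is continuous and increases from $0$ to $1$. For almost every $(x,y)$ with $f(y)g(x)\ne0$ and $\beta(x)>\beta(y)$, there is a unique dyadic interval $I\subset[0,1]$ with $\pi(\beta(x))$ in its right half and $\pi(\beta(y))$ in its left half. The pairs belonging to $I$ contribute at most $B|I|^{1/p+1/q'}$. This is summable over $I$, since $1/p+1/q'>1$.
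\end{proof}

\begin{proof}[Proof of Theorem \ref{t:p<q}]
The lower bound is Lemma \ref{l:ext}. Let $\ell(Q_n)+\ell(Q_n)^{-1}+|x_{Q_n}|\to\infty$. Every subsequence has a further subsequence along which either $Q_n\to\emptyset$ or $(3Q_n)^c\to\emptyset$. So compactness gives $\cE_j(Q_n)\to0$, by Lemma \ref{l:ext} and \eqref{e:cpt}.

For the converse we claim that, for every measurable set $X$,
\begin{equation}\label{e:pos}
\|k_j\one_{X\times X}\|\lesssim\sup\{\cE_j(Q):\ Q\text{ and }(3Q)^c\text{ both meet }X\}.
\end{equation}
Split the kernel according to the orthant containing $x-y$. By reflection, consider the part where $x_i>y_i$ for all $i$. Apply Lemma \ref{l:CK} with $\beta(x)=x_i$, for $i=1,\dots,d$ in turn. This reduces matters to the region where $x_i>z_i>y_i$ for all $i$, with $z\in\R^d$ fixed.

Split this region according to which of $|x-z|_\infty$ and $|y-z|_\infty$ is larger, and apply the lemma once more with $\beta=\pm|\cdot-z|_\infty$. If $|x-z|_\infty>t>|y-z|_\infty$, then $y\in Q=z-[0,t]^d$ and $x\notin3Q$. This piece has norm at most $\cE_j(Q)$, and it vanishes unless $Q$ and $(3Q)^c$ both meet $X$. The other case is symmetric. This proves \eqref{e:pos}.

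Passing to the limit in the truncated Riesz transforms gives $|\langle[b,R_j]f,g\rangle|\lesssim\iint k_j|f||g|$. For a general $T$, \eqref{e:sparse} gives the same bound with $\sum_jk_j$. So \eqref{e:pos} with $X=\R^d$ proves the upper bounds. If $X$ is a cube, only cubes with $\ell(Q)\le\ell(X)$ occur in \eqref{e:pos}. If $X=X_\rho$, only cubes with $\ell(Q)+|x_Q|\ge\rho$ occur. Compactness now follows from Lemma \ref{l:local}.
\end{proof}

\subsection{The case $q<p$}
The argument is in the spirit of Ando's theorem on integral operators \cite{A}.

\begin{proof}[Proof of Theorem \ref{t:q<p}]
Part (2) follows from \eqref{e:upper2}, Proposition \ref{p:lower} and Lemma \ref{l:hardy}. For (1), let $C=[b,R_j]$ be bounded. By Lemma \ref{l:ext}, \eqref{e:HT} holds and $b\in L^{p'}_{\rm loc}(\sigma')\cap L^q_{\rm loc}(\lambda)$.

\smallskip
\emph{Step 1: if $f_n\to0$ weakly, then $Cf_n\to0$ locally in measure.} Fix a cube $Q$. By \eqref{e:HT} we may assume that the $f_n$ are supported in $3Q$. By H\"older's inequality, $\{f_n\}$ and $\{bf_n\}$ are bounded in $L^1$ and uniformly integrable.

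Let $f_n'=f_n\one_{\{|f_n|\le M\}}$. For large $M$, the weak $(1,1)$ inequality shows that $C(f_n-f_n')$ is small in measure on $Q$, uniformly in $n$. Next choose $b_1\in C_c^\infty$ close to $b$ in $L^1(3Q)$. Then $[b-b_1,R_j]f_n'$ is also uniformly small in measure on $Q$. Finally, $[b_1,R_j]$ is compact on $L^2(3Q)$, as its kernel is $O(|x-y|^{1-d})$.

So $\{\one_QCf_n\}$ is totally bounded in measure. It tends weakly to zero in $L^q(\lambda)$, so its only possible limit in measure is zero.

\smallskip
\emph{Step 2: if $X_n\to\emptyset$ and $Y_n\to\emptyset$, then $\|\one_{X_n}C\one_{Y_n}\|\to0$.} Otherwise, along a subsequence, there are unit vectors $f_n$ and $g_n$ supported in $Y_n$ and $X_n$ with $\langle Cf_n,g_n\rangle\ge2\varepsilon>0$. Choose $m$ rapidly increasing indices, and delete from the support of each function the sets with later indices. This gives disjointly supported $f_1,\dots,f_m$ and disjointly supported $g_1,\dots,g_m$, of norm at most one, with $|\langle Cf_i,g_i\rangle|\ge\varepsilon$. Averaging over random signs yields $m\varepsilon\le\|C\|m^{1/p+1/q'}$. This fails for large $m$, since $1/p+1/q'<1$.

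\smallskip
\emph{Step 3.} If $C$ is not compact, there are unit vectors $f_n\to0$ weakly with $\|Cf_n\|_{L^q(\lambda)}\ge\varepsilon>0$. Fix a positive $\omega\in L^q(\lambda)$, and let $X_n=\{|Cf_n|>\varepsilon_n\omega\}$. If $\varepsilon_n\to0$ slowly enough, then $X_n\to\emptyset$ by Step 1, and $\|\one_{X_n^c}Cf_n\|_{L^q(\lambda)}\to0$. So there are unit vectors $g_n$ supported in $X_n$ with $|\langle Cf_n,g_n\rangle|\ge\varepsilon/2$ for large $n$.

These $g_n$ tend weakly to zero. The same reasoning for the transpose $C^t$ gives sets $Y_n\to\emptyset$ with $\|\one_{Y_n^c}C^tg_n\|_{L^{p'}(\sigma')}\to0$. Hence $\|\one_{X_n}C\one_{Y_n}\|\ge\varepsilon/4$ for large $n$, contradicting Step 2.
\end{proof}

\section{An example: proof of Theorem \ref{t:ex}}\label{s:ex}

Here $\nu=|x_1|^{-1/2}$. Recall that $VMO_\nu$ consists of the functions for which $\nu(Q)^{-1}\int_Q|b-\langle b\rangle_Q|$ is bounded and tends to zero for small, large and distant cubes. Write $x=(x_1,x')$, and let
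\[
b(x)=\beta(x_1)\chi(x'),\qquad\beta(t)=\chi_1(t)\,|t|^{-1/2}\big(\log(1/|t|)\big)^{-3/4}.
\]
The cutoffs $\chi_1\in C_c^\infty(-\frac12,\frac12)$ and $\chi\in C_c^\infty(\R^{d-1})$ equal one near the origin. The function $\beta$ is a limit of functions in $C_c^\infty(\R)$ in the norm
\[
\|\beta\|_\diamond=\|\beta\|_{L^2}+\||t|^{1/2}\beta\|_{L^\infty}.
\]
This norm controls $\|b/\nu\|_\infty$, and hence the $BMO_\nu$ norm of $b$. For this weight $C_c^\infty\subset VMO_\nu$, so $b\in VMO_\nu$.

\smallskip
\emph{The commutators with $j\ge2$ are compact.} We claim that $\|[b,R_j]\|\lesssim\|\beta\|_\diamond$ for any profile $\beta$. The bound for $bR_j$ is clear, and so is the $L^2$ bound for $R_j(|y_1|^{1/2}bf)$. It remains to estimate $|x_1|^{1/2}R_j(bf)-R_j(|y_1|^{1/2}bf)$ in $L^2$.

Take the Fourier transform in $x'$. Then $R_j$ becomes convolution in $x_1$ with a constant multiple of $\xi_jK_0(|\xi'||t|)$, where $K_0$ is the modified Bessel function. We have $\big||x_1|^{1/2}-|y_1|^{1/2}\big|\le|x_1-y_1|^{1/2}$. Moreover, the $L^2(dt)$ norm of $|t|^{1/2}|\xi'|K_0(|\xi'||t|)$ is finite and independent of $\xi'$. The claim follows from Young's inequality, Plancherel's theorem and
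\[
\|\widehat{bf}(\cdot,\xi')\|_{L^1(\R)}\le\|\beta\|_{L^2}\|\widehat{\chi f}(\cdot,\xi')\|_{L^2(\R)} .
\]

For a symbol in $C_c^\infty$, the commutator is compact on $L^2$, and its value at $f$ is $O(|x|^{-d}\|f\|_2)$ for large $x$. As $d\ge2$, it is compact into $L^2(|x_1|)$. By approximation, $[b,R_j]$ is compact.

\smallskip
\emph{The commutator with $R_1$ is unbounded.} Let $Q=[0,\varepsilon]^d$ with $\varepsilon$ small. A dyadic subcube $P$ of side length $\ell$ which touches $\{x_1=0\}$ has $W(P)\simeq\ell^{d-1}(\log(1/\ell))^{-1/2}$. Hence
\[
W(Q)\tau(Q)^2\gtrsim\varepsilon^{d-1}\int_0^{\varepsilon}\frac{dt}{t\log(1/t)}=\infty .
\]
By Theorem \ref{t:main} some $[b,R_j]$ is unbounded, and only $j=1$ is possible.

\smallskip
\emph{The quantity $\cE$ is bounded.} Let $Q$ have side length $\ell$ and distance $h$ from $\{x_1=0\}$. Put $\omega(x)=(\ell+|x-x_Q|)^{-2d}$. Then
\[
\int\omega\lesssim\ell^{-d},\qquad\int|x_1|\,\omega\lesssim(h+\ell)\ell^{-d},\qquad\int b^2\omega\lesssim(h+\ell)^{-1}\ell^{-d}.
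\]
For the last bound, use $b^2|x_1|\lesssim1$ where $|x_1|\ge(h+\ell)/4$, and $\beta\in L^2$ elsewhere. Using $b^2|x_1|\lesssim1$ once more, we conclude that
\[
\cE(Q)^2\lesssim\ell^{2d}\iint\big(b(x)^2+b(y)^2\big)|x_1|\,\omega(x)\omega(y)\,dx\,dy\lesssim1 .
\]
This proves Theorem \ref{t:ex}. \qed

\end{document}
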